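\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bP}{\mathrm{P}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of the Koh--Yang bound]{A short proof of the Koh--Yang bound for the Minkowski dimension of singular points in the Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koh and Yang proved a regularity criterion for suitable weak solutions of the three dimensional Navier--Stokes equations which bounds the parabolic upper Minkowski dimension of the singular set by $95/63$.
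We give a short proof in which one pointwise inequality for $|\bU|^2+|\bP|$ replaces the interpolation inequality, the pressure inequality and the iteration over scales.
The argument yields the slightly better exponent $3/2$, and it also covers the magnetohydrodynamic equations.
\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

Let $(\bU,\bP)$ be the velocity and the pressure of a suitable weak solution of the Navier--Stokes equations
\begin{equation}
\label{E11}
\partial_t\bU-\Delta\bU+(\bU\cdot\nabla)\bU+\nabla\bP=0,
\qquad \nabla\cdot\bU=0
\end{equation}
in $\Omega_T=\Omega\times(0,T)$, where $\Omega\subset\bR^3$ is open.
A point of $\Omega_T$ is \emph{regular} if $\bU$ is H\"older continuous in a neighbourhood of it.
The other points form the singular set $\cS$.
For $z=(x,t)$ we write $B(x,r)$ for the open ball of radius $r$ about $x$, and $Q(z,r)=B(x,r)\times(t-r^2,t)$.

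Estimates for the size of $\cS$ begin with Scheffer \cite{Sch}.
Caffarelli, Kohn and Nirenberg \cite{CKN} showed that its one dimensional parabolic Hausdorff measure vanishes.
Their basic criterion, in the form due to Lin \cite{Lin} and to Ladyzhenskaya and Seregin \cite{LS}, says that $z$ is regular once
\[
r^{-2}\int_{Q(z,r)}|\bU|^3+|\bP|^{3/2}
\]
is small for one radius $r$.
Robinson and Sadowski \cite{RS} deduced from it that the upper Minkowski dimension of $\cS$ is at most $5/3$, the exponent dictated by scaling.
This bound was lowered to $135/82$ by Kukavica \cite{Ku}, to $45/29$ by Kukavica and Pei \cite{KP}, and to $95/63$ by Koh and Yang \cite{KY}.

The purpose of this note is to prove the theorems of Koh and Yang by simpler means.
We obtain them in the following form.

\begin{thm}
\label{T1}
There is an absolute constant $\varepsilon\in(0,1)$ with the following property.
If $z\in\Omega_T$, $0<\rho\le1$, $Q(z,\rho)\subset\Omega_T$ and
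\begin{equation}
\label{E12}
\int_{Q(z,\rho)}|\nabla\bU|^2+|\bU|^{10/3}+|\bP|^{5/3}<\varepsilon\rho^{3/2},
\end{equation}
then $z$ is regular.
\end{thm}

The usual counting argument turns this criterion into a bound for the singular set.

\begin{thm}
\label{T2}
For a suitable weak solution of the Cauchy problem, $\cS$ has parabolic upper Minkowski dimension at most $3/2$.
\end{thm}

\begin{rem}
Theorem 1 of \cite{KY} has $\varepsilon\rho^{5/3-\gamma}$ on the right of \eqref{E12}, where $\gamma<10/63$, $\rho<\rho_0<1$, and $\varepsilon$, $\rho_0$ depend on $\gamma$.
Since $5/3-\gamma>95/63>3/2$, Theorems \ref{T1} and \ref{T2} contain Theorems 1 and 2 of \cite{KY}.
\end{rem}

\begin{rem}
The proof in \cite{KY} uses an interpolation inequality, based on the Poincar\'e--Sobolev inequality, and a pressure inequality, based on the Calder\'on--Zygmund theorem and estimates for harmonic functions.
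The pressure inequality is iterated over a chain of radii whose length tends to infinity as $\gamma\to10/63$.
We need none of these three ingredients.
The functions $h=|\bU|^2$ and $h=\bP$ both solve an equation
\[
\Delta h=\nabla\cdot G\qquad\text{with}\qquad |G|\le2|\bU||\nabla\bU|,
\]
so Green's formula bounds both at once.
The resulting potential carries the factor $\nabla\bU$, which is the one quantity in \eqref{E12} that remains small after rescaling.
The local energy inequality and the inequalities of H\"older and Young then verify the classical criterion directly, at the radius $\rho^{9/8}/4$.
\end{rem}

\begin{rem}
Smaller bounds for the dimension are known, and the contribution of this note is the proof rather than the exponent.
After work of Wang and Wu \cite{WW}, Ren, Wang and Wu \cite{RWW}, and He, Wang and Zhou \cite{HWZ}, the bound $7/6$ was obtained by Wang and Yang \cite{WY}, and $15/13$ in a recent preprint of Lu, Chi and Ren \cite{LCR}.
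The main criteria behind these bounds have the additional term $|\nabla\bP|^{5/4}$ under the integral.

The closest argument to ours is that of Wang and Yang, who already pass from $\rho$ to a smaller radius in one step.
They use an interpolation lemma, a Calder\'on--Zygmund decay estimate for $\nabla\bP$, and the refined regularity criterion of \cite{HWZ}, whose proof contains a further pressure decomposition and an iteration.
Wang, Wu and Zhou \cite{WWZ} point out that the argument of \cite{KY} can also be shortened with their pressure-free criterion, but that criterion has a long proof of its own.
Here the classical criterion suffices.
\end{rem}

\begin{rem}
Several ideas are borrowed.
We follow \cite{KY} in bounding the kinetic energy at the radius $\rho$ and then testing regularity at a power of $\rho$.
That small dissipation can compensate for the size of other scaled quantities is a theme of Seregin \cite{Se} and of Choe, Wolf and Yang \cite{CWY}.
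Bounds for the pressure and for the oscillation of $|\bU|^2$ in terms of $|\bU||\nabla\bU|$ go back to \cite{CKN}, and the velocity half of Lemma \ref{L32} is a standard potential estimate; compare \cite[Lemma 7.16]{GT}.
The simplification comes from keeping these two bounds together and in pointwise form.
\end{rem}

\section{Fractal dimensions}
\label{S2}

Only one notion of dimension is needed below.

\begin{defn}[The parabolic upper Minkowski dimension]
For $S\subset\bR^3\times\bR$, let $N(S;r)$ be the least cardinality of a cover of $S$ by cylinders $Q(z,r)$ with $z\in\bR^3\times\bR$.
We put
\[
\overline{\dim}_M(S)=\limsup_{r\to0}\frac{\log N(S;r)}{\log(1/r)}.
\]
\end{defn}

This number dominates the parabolic Hausdorff dimension.
We shall estimate it by counting points which are separated in the parabolic distance
\[
d\big((x,t),(x',t')\big)=\max\{|x-x'|,\,|t-t'|^{1/2}\}.
\]

\section{Preliminary lemmas}
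\label{S3}

We write $X\lesssim Y$ if $X\le CY$ for an absolute constant $C$.
Balls and cylinders centred at the origin are denoted by $B(r)$ and $Q(r)$.
Convolutions are taken in the space variable.

\begin{defn}[Suitable weak solutions]
A distributional solution $(\bU,\bP)$ of \eqref{E11} in $\Omega_T$ is \emph{suitable} if
\[
\bU\in L^\infty(0,T;L^2(\Omega)),\qquad \nabla\bU\in L^2(\Omega_T),\qquad \bP\in L^{3/2}(\Omega_T),
\]
and if, for each non-negative $\phi\in C_c^\infty(\Omega\times(0,\infty))$ and almost every $t\in(0,T)$,
\begin{equation}
\label{E31}
\begin{split}
&\int_{\Omega\times\{t\}}|\bU|^2\phi+2\int_0^t\!\!\int_\Omega|\nabla\bU|^2\phi\\
&\qquad\le\int_0^t\!\!\int_\Omega|\bU|^2(\partial_t\phi+\Delta\phi)+(|\bU|^2+2\bP)\,\bU\cdot\nabla\phi.
\end{split}
\end{equation}
The same definition is used on other time intervals.
In the \emph{Cauchy problem}, $\Omega=\bR^3$ and $\bU$ is a Leray--Hopf solution.
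As in \cite{KY}, its initial datum is assumed to be sufficiently regular; $\bU_0\in H^1(\bR^3)$ is enough.
\end{defn}

The first lemma is the classical criterion of \cite{CKN,Lin,LS}; for this formulation see \cite[Lemma 2.2]{ESS}.
It is the only result about the Navier--Stokes equations that we quote in the proof of Theorem \ref{T1}.
Applied at the radius $\rho$, it gives that theorem only with $\rho^{5/3}$ in place of $\rho^{3/2}$.

\begin{lem}[Classical regularity criterion]
\label{L31}
There is an absolute constant $\zeta>0$ such that, if $(\bU,\bP)$ is a suitable weak solution in $Q(z,r)$ and
\[
r^{-2}\int_{Q(z,r)}|\bU|^3+|\bP|^{3/2}<\zeta,
\]
then $\bU$ is H\"older continuous in $Q(z,r/2)$.
\end{lem}

If $z\in\Omega_T$ and $Q(z,r)\subset\Omega_T$, the strict inequality persists when the cylinder is moved slightly forward in time.
Hence it implies that $z$ is regular.

The second lemma treats the velocity and the pressure together.

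\begin{lem}[Pointwise inequality]
\label{L32}
Let $(u,p)$ be a suitable weak solution in $Q(1)$, and put
\[
f=|u|^2+|p|,\qquad g=|u||\nabla u|\,\mathbf 1_{B(1/2)},\qquad K(y)=|y|^{-2}\,\mathbf 1_{B(1/4)}(y).
\]
Then, at almost every time in $(-1,0)$,
\[
f\lesssim\int_{B(1/2)}f\,dy+K*g\qquad\text{almost everywhere in }B(1/4).
\]
\end{lem}

\begin{proof}
Fix $\eta\in C_c^\infty(B(1/4))$ equal to $1$ near the origin, and let $\Gamma(y)=-\eta(y)/(4\pi|y|)$.
Then $|\nabla\Gamma|\lesssim K$, and $\delta_0=\psi+\Delta\Gamma$ for a fixed $\psi\in C_c^\infty(B(1/4))$.
Suppose that $h,G\in L^1(B(1/2))$ satisfy $\Delta h=\nabla\cdot G$ in the sense of distributions.
Then, in $B(1/4)$,
\[
h=\psi*h+\Gamma*\Delta h=\psi*h+\sum_{i=1}^3\partial_i\Gamma*G_i,
\]
and so $|h|\lesssim\int_{B(1/2)}|h|+K*|G|$ there.
At almost every time this applies to $h=|u|^2$ with $G=\nabla|u|^2$, because $u\in H^1(B(1))$.
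Taking the divergence of the momentum equation shows that it also applies to $h=p$ with $G=-(u\cdot\nabla)u$.
In both cases $|G|\le2g$ in $B(1/2)$, and we add the two bounds.
\end{proof}

\section{Proof of Theorem \ref{T1}}
\label{S4}

Assume \eqref{E12} at $z=(x,t)$, with $\varepsilon\in(0,1)$ to be chosen.
The pair
\[
u(y,s)=\rho\,\bU(x+\rho y,t+\rho^2s),\qquad p(y,s)=\rho^2\,\bP(x+\rho y,t+\rho^2s)
\]
is a suitable weak solution in $Q(1)$.
Let $f$, $g$ and $K$ be as in Lemma \ref{L32}, and put
\[
m(s)=\int_{B(1)}f(y,s)^{5/3}\,dy,\qquad e(s)=\int_{B(1)}|\nabla u(y,s)|^2\,dy.
\]
After the change of variables, \eqref{E12} gives
\begin{equation}
\label{E41}
\int_{-1}^0m\,ds\lesssim\rho^{-5/3}\cdot\varepsilon\rho^{3/2}=\varepsilon\rho^{-1/6},
\qquad
\int_{-1}^0e\,ds\le\rho^{-1}\cdot\varepsilon\rho^{3/2}=\varepsilon\rho^{1/2}.
\end{equation}

\textbf{Step 1)}
We bound the kinetic energy.
Use \eqref{E31} for $(u,p)$ with a fixed non-negative $\phi\in C_c^\infty(B(1)\times(-1,\infty))$ which equals $1$ on $Q(1/2)$.
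The integrand on the right is $\lesssim f+f^{3/2}\lesssim1+f^{5/3}$.
Since $\rho\le1$, \eqref{E41} yields
\begin{equation}
\label{E42}
a:=\esssup_{-1/4<s<0}\int_{B(1/2)}|u(y,s)|^2\,dy\lesssim\rho^{-1/6}.
\end{equation}

\textbf{Step 2)}
We estimate $f$ at a fixed time.
The kernel $K$ belongs to $L^{9/7}(\bR^3)$, since $18/7<3$.
Young's convolution inequality, with $\frac79+\frac89=1+\frac23$, and H\"older's inequality, with $\frac89=\frac49\cdot\frac12+\frac59\cdot\frac3{10}+\frac12$, give
\[
\|K*g\|_{L^{3/2}}\lesssim\|g\|_{L^{9/8}}
\le\|u\|_{L^2}^{4/9}\,\|u\|_{L^{10/3}}^{5/9}\,\|\nabla u\|_{L^2},
\]
where the last three norms are taken over $B(1/2)$.
Also $\int_{B(1/2)}f\,dy\lesssim m^{3/5}$.
Hence Lemma \ref{L32} shows that, for $0<r\le1/4$ and almost every $s\in(-r^2,0)$,
\begin{equation}
\label{E43}
\int_{B(r)}f^{3/2}\,dy\lesssim r^3m^{9/10}+a^{1/3}m^{1/4}e^{3/4}.
\end{equation}

\textbf{Step 3)}
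We integrate \eqref{E43} over $(-r^2,0)$.
By H\"older's inequality in time, \eqref{E41} and \eqref{E42},
\begin{align*}
r^{-2}\int_{Q(r)}f^{3/2}
&\lesssim r^{6/5}\Big(\int_{-1}^0m\Big)^{9/10}
+r^{-2}a^{1/3}\Big(\int_{-1}^0m\Big)^{1/4}\Big(\int_{-1}^0e\Big)^{3/4}\\
&\lesssim\varepsilon^{9/10}\,r^{6/5}\rho^{-3/20}+\varepsilon\,r^{-2}\rho^{5/18},
\end{align*}
because $-\frac1{18}-\frac1{24}+\frac38=\frac5{18}$.
Take $r=\rho^{1/8}/4$.
Since $|u|^3+|p|^{3/2}\le f^{3/2}$, we find in the original variables that
\[
(r\rho)^{-2}\int_{Q(z,r\rho)}|\bU|^3+|\bP|^{3/2}
\lesssim\varepsilon^{9/10}+\varepsilon\rho^{1/36}\le2\varepsilon^{9/10}.
\]
If $\varepsilon$ is a sufficiently small absolute constant, the left side is less than $\zeta$.
Then $z$ is regular by Lemma \ref{L31}.
\qed

\section{Proof of Theorem \ref{T2}}
\label{S5}

The deduction is the standard one, as in \cite{RS,KY}, and it uses two classical facts about the Cauchy problem.
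First,
\[
M:=\int_{\bR^3\times(0,T)}|\nabla\bU|^2+|\bU|^{10/3}+|\bP|^{5/3}<\infty.
\]
Indeed, the energy class embeds in $L^{10/3}$, and $\bP=\sum_{i,j}R_iR_j(\bU_i\bU_j)$, where the Riesz transforms $R_i$ are bounded on $L^{5/3}(\bR^3)$; see \cite[Section 2]{CKN}.
Second, by Leray's local existence and weak--strong uniqueness theorems \cite{Le}, a Leray--Hopf solution with $\bU_0\in H^1$ is smooth in $\bR^3\times(0,\tau)$ for some $\tau>0$.
Thus $\cS\subset\{t\ge\tau\}$.

Let $0<\rho\le\min\{1,\sqrt\tau\}$, and let $z_j=(x_j,t_j)$, $1\le j\le n$, be points of $\cS$ with $d(z_i,z_j)\ge2\rho$ for $i\ne j$.
The cylinders $Q(z_j,\rho)$ are disjoint and lie in $\bR^3\times(0,T)$.
By Theorem \ref{T1}, inequality \eqref{E12} fails on each of them, so
\[
n\,\varepsilon\rho^{3/2}\le M.
\]
Choose such a family with $n$ as large as possible.
Then every point of $\cS$ is at distance less than $2\rho$ from some $z_j$, and therefore lies in $Q\big((x_j,t_j+4\rho^2),3\rho\big)$.
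Consequently
\[
N(\cS;3\rho)\le M\varepsilon^{-1}\rho^{-3/2},
\]
which gives $\overline{\dim}_M(\cS)\le3/2$.
\qed

\begin{rem}
The regularity of $\bU_0$ serves only to keep $\cS$ away from $t=0$.
For any suitable weak solution in $\bR^3\times(0,T)$, the same count bounds the dimension of $\cS\cap\{t\ge\tau\}$ by $3/2$ for each $\tau>0$.
In a general domain it gives this bound for the part of $\cS$ in any compact subset of $\Omega_T$, provided that $\bP\in L^{5/3}_{\mathrm{loc}}(\Omega_T)$.
\end{rem}

\section{Magnetohydrodynamic equations}
\label{S6}

Koh and Yang also state their criterion for the system
\begin{align*}
&\partial_t\bU-\Delta\bU+(\bU\cdot\nabla)\bU-(\bB\cdot\nabla)\bB+\nabla\bP=0,\\
&\partial_t\bB-\Delta\bB+(\bU\cdot\nabla)\bB-(\bB\cdot\nabla)\bU=0,
\qquad\nabla\cdot\bU=\nabla\cdot\bB=0.
\end{align*}
Write $\bV=(\bU,\bB)$.
Suitable weak solutions and regular points are defined as before with $\bV$ in place of $\bU$, except that the flux term in \eqref{E31} becomes
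\[
(|\bV|^2+2\bP)\,\bU\cdot\nabla\phi-2(\bU\cdot\bB)\,\bB\cdot\nabla\phi.
\]
Lemma \ref{L31} is known to hold for this system with $\bV$ in place of $\bU$; see \cite{MNS,Vy}.
We obtain the following result, which contains Theorem 3 of \cite{KY}.

\begin{thm}
\label{T3}
There is an absolute constant $\varepsilon\in(0,1)$ with the following property.
Let $(\bU,\bB,\bP)$ be a suitable weak solution of the magnetohydrodynamic equations in $\Omega_T$.
If $z\in\Omega_T$, $0<\rho\le1$, $Q(z,\rho)\subset\Omega_T$ and
\[
\int_{Q(z,\rho)}|\nabla\bU|^2+|\nabla\bB|^2+|\bU|^{10/3}+|\bB|^{10/3}+|\bP|^{5/3}<\varepsilon\rho^{3/2},
\]
then $z$ is regular.
\end{thm}

\begin{proof}
Rescale $\bV$ to $v=(u,b)$ and $\bP$ to $p$ as in Section \ref{S4}, and put $f=|v|^2+|p|$.
The pressure now satisfies
\[
\Delta p=\nabla\cdot\big((b\cdot\nabla)b-(u\cdot\nabla)u\big).
\]
Both the vector field on the right and $\nabla|v|^2$ are bounded by $2|v||\nabla v|$, so the proof of Lemma \ref{L32} applies with $v$ in place of $u$.
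The flux term is still $\lesssim f^{3/2}|\nabla\phi|$, so \eqref{E42} holds for $v$.
Steps 2 and 3 use only these two facts, \eqref{E41} and Lemma \ref{L31}, and they carry over unchanged.
\end{proof}

\end{document}
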